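# The Query Complexity of Ordinal k-Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ points in an unknown metric space ranks the others by distance. Burkhardt et al. (AAAI 2024) asked how many distances must be queried, in addition to these rankings, to approximate $k$-median within a constant factor. The best known upper bound was $O(k^2\log^3 n)$, by a randomized algorithm. We show that for $3\le k\le n/4$ the answer is
$$\Theta\!\left(\frac{k\log(n/k)}{\log\log(n/k)}\right).$$
The upper bound is deterministic, and the lower bound holds for randomized algorithms. We also determine the query complexity of every approximation factor above an absolute constant. With randomization, the same bounds hold for committee elections in which voters and candidates are distinct.

## 1. Introduction

### The problem

A set $V$ of $n$ voters and a finite set $C$ of candidates lie in an unknown metric space with distance $d$. Points may coincide. Each voter ranks $C$ by nondecreasing distance, breaking ties arbitrarily. We write $\tau(v)$ for the top choice of $v$.

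An algorithm sees the rankings and may adaptively *query* values $d(v,c)$ with $v\in V$ and $c\in C$. It outputs a set $S$ of at most $k$ candidates, with
$$\operatorname{cost}(S)=\sum_{v\in V}d(v,S).$$
Let OPT be the minimum cost of such a set. The algorithm has *distortion* $\alpha$ if its expected cost is at most $\alpha\cdot\mathrm{OPT}$ on every instance. The *peer setting* is the case $V=C$.

For $k\ge3$, rankings alone give no finite distortion [3]. Burkhardt, Caragiannis, Fehrs, Russo, Schwiegelshohn and Shyam [2] asked for the minimum number of queries that gives constant distortion in the peer setting. They answered this for $k$-center and facility location, and left $k$-median open.

### Previous results

The best bounds we know of for constant distortion are as follows.

- **Randomized, peer setting.** The bound $O(k^4\log^5 n)$ of [2] was improved to $O(k^2\log^3 n)$ by Pulyassary and Swamy [12].
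- **Deterministic, peer setting.** Pulyassary [11] used $n\operatorname{polylog}n$ queries.
- **Distinct voters and candidates.** For general metrics, [12] bounds the queries per voter, for example by $O(\log k\log n)$, but gives no total bound sublinear in $n$. On the real line, Fotakis, Gourvès and Patsilinakos [5] use $O(k\log n)$ queries.
- **Lower bounds.** The bounds $\Omega(k+\log\log n)$ and $\Omega(k\,2^{\log^*n})$ appear in [2].

### New results

Logarithms are to base 2. Put
$$D=\max\{1,\lceil\log(n/k)\rceil\},\qquad \Phi(\alpha)=k\left(1+\frac{D}{\log(\alpha D)}\right).$$

**Theorem 1.** There is an absolute constant $\alpha_0$ such that the following hold for all $\alpha\ge\alpha_0$ and $1\le k\le n$.

(a) In the peer setting, a deterministic algorithm achieves distortion $\alpha$ with $O(\Phi(\alpha))$ queries.

(b) For arbitrary $V$ and $C$, a randomized algorithm achieves distortion $\alpha$ and always makes $O(\Phi(\alpha))$ queries.

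(c) If $3\le k\le n/2$, every randomized algorithm with distortion $\alpha$ makes $\Omega(\Phi(\alpha))$ queries in the worst case. This holds even in the peer setting on the real line, and for every $\alpha\ge2$.

Both algorithms run in polynomial time. We have not optimized constants, and the proof gives $\alpha_0=10^{10}$. Randomization is necessary in (b): deterministic algorithms need $\Omega(n/\alpha)$ queries already for $k=3$ (Proposition 10).

### Approach

We start from the key idea of [5]. Their algorithm repeatedly bisects the heaviest interval of the line. Few intervals can ever have weight above $\mathrm{OPT}/k$. Once none does, the endpoints form a good small set of candidates, because each of the $k$ optimal centers causes an error of only one interval's weight.

A general metric has no axis to bisect, so we bisect the axis of **cluster sizes**. Probing a point $j$ of this axis costs $O(k)$ queries and serves the optimal clusters with about $2^j$ voters. A coarse grid followed by a few bisections gives a good set of $O(\Phi)$ candidates (Section 3).

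It remains to reduce this set to $k$ candidates without querying all pairs. We show that weighted $k$-median on $N$ points can be approximated within a constant factor using $O(N)$ queries (Section 4).

Apart from Harris's inequality, the proof of Theorem 1 is self-contained.

## 2. Two tools

### Expanding approvals

The following rule is a version of the expanding approvals rule of Aziz and Lee [1]. It takes a multiset $U$ of voters, a set $P$ of candidates and an integer $t\ge1$, and makes no queries.

> **EAR($t$).** For $\rho=1,\dots,|P|$: while some candidate $h$ is among the top $\rho$ choices of at least $t$ unassigned voters, assign exactly $t$ of these voters to $h$.

Candidates who receive voters are called *hubs*. There are at most $|U|/t$ hubs. The next lemma follows the metric analyses in [8, 9].

**Lemma 2.** Suppose each $u\in U$ ranks $P$ according to a function $\tilde d(u,\cdot)$ with $d\le\tilde d\le\gamma d$. Let $c\in P$ and $\theta\ge0$. Among the voters within distance $\theta$ of $c$, fewer than $t$ fail to be assigned to a hub within distance $\gamma(2+\gamma)\theta$ of themselves.

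*Proof.* Let $X$ be the set of failing voters, and suppose $|X|\ge t$. Let $\rho$ be the worst rank given to $c$ by a voter of $X$, say by $u$.

The top $\rho$ choices of $u$ lie within $\gamma\theta$ of $u$, and hence within $(2+\gamma)\theta$ of every $x\in X$. So the top $\rho$ choices of each $x\in X$ lie within $\gamma(2+\gamma)\theta$ of $x$. Thus no voter of $X$ is assigned in the first $\rho$ rounds. But all of them rank $c$ in their top $\rho$, so round $\rho$ could not have ended. ∎

### Covering with $O(k)$ queries

The second tool adapts the $k$-center algorithm of [2] to distinct voters and candidates and to outliers.

**Lemma 3.** Given $W\subseteq V$, a deterministic procedure Cover($W$) makes $O(k)$ queries. It returns a set $S$ of at most $3k+2$ candidates and a number $R\ge0$ such that:

1. $d(\tau(u),S)\le4R$ for every $u\in W$.
2. If all but at most $2k$ voters of $W$ lie within $\theta$ of some set of at most $k$ candidates, then $R\le3\theta$.

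*Proof.* If $W$ is empty, return $(\emptyset,0)$. Otherwise start with $S=\{\tau(u_0)\}$ for any $u_0\in W$. We use the following terms for voters of $W$.

- To *activate* $q$, record her current favorite $c_q\in S$ and query $\delta_q=d(q,c_q)$. These values are never updated.
- To *retire* an active voter $q$, add $\tau(q)$ to $S$. She is then no longer active.
- An active voter $q$ *blocks* $u$ if $q$ ranks $\tau(u)$ at least as high as $c_q$, and $u$ ranks $\tau(q)$ strictly above every member of $S$.
- A voter is *free* if she has never been activated and is not blocked. For $c\in S$, let $F_c$ be the current set of free voters whose favorite in $S$ is $c$.

A member of $S$ may hold a *guard*, which is a pair of active voters. Perform $3k+1$ rounds of the following two steps.

**Step A.** Consider each $c\in S$ in turn. If $c$ has no guard and $F_c\ne\emptyset$, activate any $x\in F_c$. If $F_c$ is still nonempty, activate a voter $z\in F_c$ for which $x$ ranks $\tau(z)$ lowest, and make $(x,z)$ the guard of $c$.

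**Step B.** If no voter is active, return $(S,0)$. Otherwise retire an active voter with the largest $\delta_q$, and dissolve the guard containing her, if there is one.

After the last round, let $R$ be the smallest $\delta_q$ among retired voters.

*Queries.* We claim that $F_c$ never gains a voter after $c$ enters $S$. Suppose $u\in F_c$ now. At any earlier time with $c\in S$, her favorite was $c$ and she had not been activated. If some $q$ blocked her then, she prefers $\tau(q)$ to $c$. Hence $\tau(q)$ is still outside $S$, so $q$ is still active and still blocks her. This is a contradiction.

It follows that Step A makes activations for $c$ at most once initially, and at most once more for each dissolution of its guard. Each round dissolves at most one guard, so there are $O(k)$ queries.

*Property 1.* Consider the start of any Step B. Let $\delta$ be the largest active value, or $0$ if no voter is active. There are four cases for $u\in W$.

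- If $u$ is retired, then $\tau(u)\in S$.
- If $u$ is active, then $d(\tau(u),c_u)\le2\delta$.
- If $q$ blocks $u$, then $d(\tau(u),c_q)\le2\delta$.
- If $u\in F_c$, then $c$ has a guard $(x,z)$, and $u$ belonged to $F_c$ when $z$ was chosen. Therefore
$$d(\tau(u),c)\le d(x,\tau(z))+d(x,c)\le 2d(x,c)+d(c,z)+d(z,\tau(z))\le4\delta.$$

Since $S$ only grows, property 1 follows.

*Property 2.* We may assume that $3k+1$ voters were retired. Two of them, $p$ and $q$, lie within $\theta$ of the same candidate. Then $d(p,\tau(q))\le3\theta$ and $d(q,\tau(p))\le3\theta$.

Say $p$ was activated first. When $q$ was activated, either $p$ was retired, or $p$ was active and did not block $q$. In both cases, $\delta_q\le d(q,\tau(p))$ or $\delta_p\le d(p,\tau(q))$. Hence $R\le3\theta$. ∎

## 3. Bisecting the axis of cluster sizes

Fix an optimal solution $O$, and put $a(v)=d(v,O)$. For each nonempty optimal cluster, let $o_i$ be its center, $m_i$ its size, and $a_i$ the average of $a(v)$ over it. Its *core* $K_i$ consists of its voters with $a(v)\le2a_i$. By Markov's inequality, $|K_i|\ge m_i/2$.

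For $j=0,\dots,D$ we define a set $W_j\subseteq V$ without making queries.

- **Peer setting.** Let $W_j$ be the set of hubs of EAR($2^j$), run with $U=P=V$.
- **General setting.** Draw independent uniform numbers $\eta_v\in(0,1]$, and let $W_j=\{v:\eta_v\le2^{-j}\}$.

Let $(S_j,R_j)=\mathrm{Cover}(W_j)$. These pairs are defined for every $j$, but the algorithm computes only some of them. Computing one is called *probing* $j$.

**Lemma 4.** In both settings there are numbers $\xi_i\in(0,1]$ and $Z\ge0$, random in the general setting, with the following properties.

1. If $2^j\xi_i\le1$, then $W_j$ contains a voter within $8a_i$ of $o_i$.
2. $\sum_{j=0}^D2^jR_j\le Z$.
3. With $Y=\sum_i m_i\xi_i$, we have $\mathbb E[(k+Y)Z]\le72\,\mathrm{OPT}$.

*Proof in the peer setting.* Put $\xi_i=1/|K_i|$, so that $Y\le2k$. If $2^j\le|K_i|$, then Lemma 2 with $\gamma=1$ gives a core voter whose hub is within $6a_i$ of her. This proves property 1.

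Let $\theta_j$ be the $(k2^j)$-th largest value of $a(v)$, or $0$ if $k2^j>n$. Fewer than $k2^j$ voters have $a(v)>\theta_j$. By Lemma 2, fewer than $k2^j$ of the other voters fail to be assigned to a hub within $3\theta_j$.

A hub farther than $4\theta_j$ from $O$ receives only voters of these two kinds. So there are fewer than $2k$ such hubs, and Lemma 3 gives $R_j\le12\theta_j$.

Split the decreasing sequence of values $a(v)$ at positions $k,2k,4k,\dots$. This shows that $\sum_jk2^j\theta_j\le2\,\mathrm{OPT}$. We may therefore take $Z=24\,\mathrm{OPT}/k$.

*Proof in the general setting.* Put $\xi_i=\min_{v\in K_i}\eta_v$. Property 1 is immediate. Also $\mathbb E\xi_i=1/(|K_i|+1)$, so $\mathbb EY\le2k$.

Let $\theta_j$ be the $(k+1)$-th largest value of $a(v)$ on $W_j$, or $0$ if $|W_j|\le k$. By Lemma 3, $Z=3\sum_j2^j\theta_j$ satisfies property 2.

For $s\ge0$, let $n_s$ be the number of voters with $a(v)>s$, and let $X$ be the number of them in $W_j$. Then
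$$\Pr[\theta_j>s]=\Pr[X\ge k+1]\le\frac{\mathbb E[X(X-1)]}{k(k+1)}\le\left(\frac{n_s}{k2^j}\right)^2.$$
For every $x\ge0$ we have $\sum_{j\ge0}2^j\min\{1,(x/2^j)^2\}\le4x$. Hence
$$\mathbb EZ\le\frac{12}{k}\int_0^\infty n_s\,ds=\frac{12\,\mathrm{OPT}}k.$$

Harris's inequality [7] says that a nondecreasing function and a nonincreasing function of independent real random variables have nonpositive covariance. Here $Y$ is nondecreasing in each $\eta_v$, and $Z$ is nonincreasing. Thus $\mathbb E[(k+Y)Z]\le3k\,\mathbb EZ\le36\,\mathrm{OPT}$. ∎

Now fix $\beta\ge2$, and set
$$b=\max\{\lfloor\log\beta\rfloor,\lceil\tfrac12\log D\rceil\},\qquad M=\lceil2^{b+1}/\beta\rceil.$$
Two consecutive probed indices $j<j'$ form an *interval*, of length $j'-j$ and *weight* $2^{j'}R_j$.

> **Bisection.** Probe $D$ and all multiples of $b$ in $[0,D]$. Then repeat the following $M$ times, stopping early if all intervals have length 1. Among intervals of length at least 2, take one of maximum weight, say $[j,j']$, and probe $\lfloor(j+j')/2\rfloor$. Output the union $S$ of all probed sets $S_j$.

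**Proposition 5.** Bisection makes $O(\Phi(\beta))$ queries. Its output satisfies $|S|=O(\Phi(\beta))$ and $\mathbb E\operatorname{cost}(S)\le300\beta\,\mathrm{OPT}$.

*Proof.* There are at most $D/b+2+M$ probes, and $b\ge\frac14\log(\beta D)$. If $b=\lfloor\log\beta\rfloor$, then $M\le2$. Otherwise $M\le2^b\le2\sqrt D=O(D/b)$. Each probe contributes $O(k)$ queries and $O(k)$ candidates, which proves the first two claims.

Call an interval *heavy* if its weight exceeds $\beta Z$. A heavy interval $[j,j+g]$ satisfies $2^jR_j>\beta Z/2^g$. By Lemma 4(2), fewer than $2^g/\beta$ indices $j$ satisfy this inequality. So no interval of length 1 is heavy, and the total number of heavy intervals that can ever occur is less than
$$\sum_{g=1}^b2^g/\beta<M.$$
As long as a heavy interval exists, the algorithm splits one, and that interval never reappears. So at some moment no interval is heavy. Fix such a moment.

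For cluster $i$, let $j$ be the largest index probed so far with $2^j\xi_i\le1$. It exists because $0$ was probed. Some $u\in W_j$ lies within $8a_i$ of $o_i$, and hence also within $8a_i$ of $\tau(u)$. By Lemma 3,
$$d(o_i,S)\le16a_i+4R_j.$$

If $j<D$, the next probed index $j'$ satisfies $2^{-j'}<\xi_i$. The interval $[j,j']$ is not heavy, so $R_j\le\beta Z\xi_i$. If $j=D$, then $R_j\le Z/2^D\le Zk/n$. Summing over clusters gives
$$\operatorname{cost}(S)\le\mathrm{OPT}+\sum_i m_i\,d(o_i,S)\le17\,\mathrm{OPT}+4\beta YZ+4kZ.$$
By Lemma 4(3), the expectation is at most $(17+288\beta)\mathrm{OPT}\le300\beta\,\mathrm{OPT}$. ∎

## 4. Weighted $k$-median with linearly many queries

In this section $P$ is a set of $N$ points at positive pairwise distances, with positive integer weights $w$. Write $B(x,r)=\{y\in P:d(x,y)\le r\}$.

Queries return values of a possibly asymmetric function $\tilde d$ with $d\le\tilde d\le2d$. For each $x\in P$, we know the ranking of $P$ by $\tilde d(x,\cdot)$. Thus one query finds $\min_{y\in X}\tilde d(x,y)$ for any given nonempty set $X$.

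**Theorem 6.** A deterministic algorithm makes $O(N)$ queries and outputs an ordering of $P$ such that, for every $k\le N$, the set $T$ of the first $k$ points satisfies
$$\sum_xw(x)d(x,T)\le10^6\min_{O\subseteq P,\ |O|\le k}\sum_xw(x)d(x,O).$$

The selection rule and its analysis follow the ideas of the online median algorithm of Mettu and Plaxton [10]; see also [4]. The new part is a hierarchy that supports this rule and costs only $O(N)$ queries. Assume $N\ge2$.

### 4.1 The hierarchy

For each $y$, query $g(y)=\min_{y'\ne y}\tilde d(y,y')$. Put $r_0=\min_y g(y)/100$ and $r_i=100^ir_0$ for all integers $i$. All pairwise distances are at least $50r_0$.

At each level $i\ge0$ we keep a set $P_i$ with weights $w_i$, and a set $Q_i\subseteq P_i$ of *peaks* with *masses* $\mu_i$. A *node* is a pair $(z,i)$ with $z\in Q_i$. Start with $P_0=Q_0=P$ and $w_0=\mu_0=w$. Level $i\ge1$ is built in five steps.

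1. **Wake.** Let $A_i=\{y\in P_{i-1}:g(y)\le40r_i\}$. The other points of $P_{i-1}$ are *asleep*.

2. **Thin.** Scan $A_i$. If $\tilde d(y,y')\le r_{i-1}/2$ for some $y'$ kept earlier in this scan, merge $y$ into $y'$, adding its weight to that of $y'$. Otherwise keep $y$. Let $A_i'$ be the set of kept points. Let $P_i$ consist of $A_i'$ and the sleeping points, with resulting weights $w_i$. For $y\in A_i'$, reset $g(y)=\min_{y'\in P_i\setminus\{y\}}\tilde d(y,y')$, where an empty minimum is $\infty$.

3. **Propose.** Propose each $y\in A_i'$ with mass $w_i(y)$. Also, for each power of two $t\le w(P)$, run EAR($t$) with candidate set $A_i'$. The voters are $w_i(y)$ copies of each $y\in A_i'$ with $w_i(y)<t$. Propose a hub $h$ with mass $t$ if
$$w_i\big(\{y\in A_i':\tilde d(h,y)\le72r_{i-1}\}\big)\ge t.$$
This test takes one query, at the position where the cumulative weight in $h$'s ranking of $A_i'$ reaches $t$.

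4. **Select.** Scan the proposals by nonincreasing mass. Accept $z$ unless $\tilde d(z,z')\le40r_i$ for some previously accepted $z'$. The peaks $Q_i$ are the accepted points, with their proposed masses, and the sleeping points, with masses $w_i$.

5. **Link.** For each $z'\in Q_{i-1}$, let $z$ be its favorite in $Q_i$. If $\tilde d(z',z)\le6r_i$, make $(z',i-1)$ a *child* of $(z,i)$.

Let $\pi_i(x)\in P_i$ be the point that holds the weight of $x$ after level $i$. We record three facts.

- Summing the merge distances gives $d(x,\pi_i(x))\le r_{i-1}$.
- The sets $P_i$ only shrink, so $g(y)$ remains a lower bound on $\tilde d(y,y')$ for every other surviving point $y'$. Thus a point asleep at level $i$ is farther than $20r_i$ from the rest of $P_{i-1}$.
- Distinct points of $P_i$ are more than $r_{i-1}/4$ apart.

By the last fact, $P_i$ is eventually a single point, and the algorithm stops there. For the analysis we continue the levels forever, with this point as the only peak.

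**Lemma 7.** The construction makes $O(N)$ queries.

*Proof.* The number of hubs at level $i$, summed over the powers of two $t$, is at most
$$\sum_{y\in A_i'}\ \sum_{t>w_i(y)}\frac{w_i(y)}t\le2|A_i'|.$$
Step 5 needs a query only when $z'\notin Q_i$, which implies $z'\in A_i$. So level $i$ takes $O(|A_i|)$ queries.

We claim that each $y\in A_i$ has another point $y^*\in P_{i-1}$ within distance $41r_i$. When $g(y)$ was last set, it equaled $\tilde d(y,y')$ for some surviving $y'\ne y$. From then through level $i-1$, the point $y$ slept and absorbed nothing. So $y^*=\pi_{i-1}(y')$ differs from $y$, and $d(y,y^*)\le40r_i+r_{i-2}$. This proves the claim.

Points of $P_{i+3}$ are more than $2500r_i$ apart. Hence $y\mapsto y^*$ maps $A_i\cap P_{i+3}$ injectively into $P_{i-1}\setminus P_{i+3}$. Therefore $|A_i|\le2|P_{i-1}\setminus P_{i+3}|$, and $\sum_i|A_i|\le8N$. ∎

**Lemma 8.** The following hold at every level $i$.

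- **(H1)** Distinct peaks of $Q_i$ are more than $20r_i$ apart.
- **(H2)** Every $z\in Q_i$ satisfies $w(B(z,r_i))\ge\mu_i(z)$.
- **(H3)** For every $x\in P$, some $z\in Q_i$ satisfies $d(x,z)\le41r_i$ and $\mu_i(z)\ge\frac12w(B(x,r_{i-1}))$.
- **(H4)** If $i\ge1$, $z\in Q_i$, $z'\in Q_{i-1}$ and $d(z,z')\le3r_i$, then $(z',i-1)$ is a child of $(z,i)$.

*Proof.* Level 0 is immediate, so let $i\ge1$. Property (H1) follows from Step 4 and the isolation of sleeping points. For (H2), the weight that certifies a peak's mass comes from original points within $73r_{i-1}<r_i$ of it.

For (H3), put $m=w(B(x,r_{i-1}))$ and $X=\pi_i(B(x,r_{i-1}))$. Then $w_i(X)\ge m$ and $X\subseteq B(x,2r_{i-1})$. If $X$ contains a sleeping point, then $X$ consists of that point alone, and it is the required peak.

Otherwise $X\subseteq A_i'$. Let $t$ be the power of two in $(m/2,m]$. If some $y\in X$ has $w_i(y)\ge t$, then $y$ is proposed with mass at least $t$.

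If there is no such $y$, then $X$ supplies at least $t$ voters to EAR($t$), all within $4r_{i-1}$ of any fixed member of $X$. By Lemma 2 with $\gamma=2$, one of them has a hub $h$ within $32r_{i-1}$. Then $\tilde d(h,y)\le72r_{i-1}$ for all $y\in X$, so $h$ is proposed with mass $t$.

In either case a proposal of mass at least $m/2$ lies within $34r_{i-1}<r_i$ of $x$. It is accepted, or it lies within $40r_i$ of an accepted proposal of no smaller mass. This proves (H3).

For (H4), we have $\tilde d(z',z)\le6r_i$. So the favorite of $z'$ in $Q_i$ is within $6r_i$ of $z'$, and hence within $9r_i$ of $z$. By (H1), it is $z$. ∎

### 4.2 The ordering

The *value* of a node $(z,i)$ is $r_i\mu_i(z)$. By (H3) and (H4), every node above level 0 has a child. Choose one child of maximum value, and call it the *preferred* child.

The edges to preferred children partition the nodes into $N$ paths. Each path ends at a point of $P$ at level 0. The value of a path is the supremum of its nodes' values. Exactly one path is infinite, and its value is $\infty$.

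**The algorithm outputs the endpoints of the paths in order of nonincreasing path value.**

A child of $(z,i)$ is within $6r_i$ of $z$. Summing a geometric series gives:

- **(H5)** Every node below $(z,i)$ on its path is within $7r_i$ of $z$.

Fix $k<N$, since the case $k=N$ is trivial. Let $f$ be the value of the $(k+1)$-th path. For each of the first $k+1$ paths, define:

- its *witness*, the lowest node on it with value at least $f$;
- its *tail*, the witness together with all nodes below it on the path;
- its *region*, the union of the balls $B(z,2r_i)$ over the nodes $(z,i)$ of its tail.

**Lemma 9.** The $k+1$ regions are pairwise disjoint.

*Proof.* Suppose not. Then the tails of two distinct paths $\Pi,\Pi'$ contain nodes $(z,i)$ and $(z',i')$, respectively, with $i'\le i$ and $d(z,z')\le2r_i+2r_{i'}$. Let $(y,j)$ be the witness of $\Pi'$.

If $j\ge i$, then $\Pi'$ has a node at level $i$. By (H5), it lies within $11r_i$ of $z$. This contradicts (H1).

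If $j<i$, then $d(y,z)\le2r_i+9r_{i-1}$ by (H5). Moreover, some node at level $i-1$ has value at least $f$ and lies within $41r_{i-1}$ of $y$. For $j=i-1$, take $(y,j)$ itself. For $j\le i-2$, properties (H3) and (H2) give a node at this distance with mass at least $\mu_j(y)/2$, and so with value at least $50f$.

This node lies within $2.5r_i$ of $z$, so it is a child of $(z,i)$ by (H4). The preferred child of $(z,i)$ therefore has value at least $f$. But it lies strictly below the witness of $\Pi$, which is a contradiction. ∎

### 4.3 Proof of Theorem 6

Let $O\subseteq P$ be optimal. For $X\subseteq P$, put $\operatorname{opt}(X)=\sum_{x\in X}w(x)d(x,O)$. By (H2), every node $(z,i)$ satisfies
$$B(z,2r_i)\cap O=\emptyset\quad\Longrightarrow\quad\operatorname{opt}(B(z,r_i))\ge r_i\mu_i(z).\tag{1}$$

Let $\kappa=5\cdot10^5$. For $o\in O$, define
$$\Delta_o=d(o,T),\qquad p(o)=\Delta_o\cdot w(B(o,\Delta_o/\kappa)).$$
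A point $x$ served by $o$ has $d(x,T)\le d(x,o)+\Delta_o$. If $x\notin B(o,\Delta_o/\kappa)$, this is at most $(1+\kappa)d(x,o)$. Thus
$$\sum_xw(x)d(x,T)\le(1+\kappa)\operatorname{opt}(P)+\sum_{o\in O}p(o).\tag{2}$$

**Claim A.** Every $o\in O$ satisfies $p(o)\le10^4f$.

Assume $\Delta_o>0$, so that $\Delta_o\ge50r_0$. Choose $i\ge0$ with $48r_i<\Delta_o\le4800r_i$. Apply (H3) to $o$ at level $i$, obtaining a node $(z,i)$.

By (H5), the endpoint of this node's path lies within $48r_i$ of $o$, so it is not in $T$. Hence $r_i\mu_i(z)\le f$. Since $\Delta_o/\kappa\le r_{i-1}$, we get $p(o)\le4800r_i\cdot2\mu_i(z)\le10^4f$.

**Claim B.** If $o$ is the only member of $O$ in the region $X$ of one of the first $k$ paths, then $p(o)\le10^4\operatorname{opt}(X)$.

Write the tail as $(z_\ell,\ell),\dots,(z_0,0)$, where $z_0\in T$. If $d(o,z_\ell)>2r_\ell$, then (1) gives $\operatorname{opt}(X)\ge f$, and Claim A applies. If $d(o,z_0)\le2r_0$, then $o=z_0$ and $p(o)=0$.

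Otherwise there is an index $j\ge1$ with $d(o,z_j)\le2r_j$ and $d(o,z_{j-1})>2r_{j-1}$. By (H5), $\Delta_o\le9r_j$, so $\Delta_o/\kappa\le r_{j-2}$.

Apply (H3) to $o$ at level $j-1$. The resulting node is within $2r_j+41r_{j-1}<3r_j$ of $z_j$, so it is a child of $(z_j,j)$. Since $(z_{j-1},j-1)$ is the preferred child,
$$\mu_{j-1}(z_{j-1})\ge\tfrac12w(B(o,r_{j-2})).$$
The ball $B(z_{j-1},2r_{j-1})$ lies in $X$ and misses $o$, so it misses $O$. By (1),
$$p(o)\le1800\,r_{j-1}\mu_{j-1}(z_{j-1})\le1800\operatorname{opt}(X).$$

**Counting.** Let $e_0$, $e_1$ and $e_2$ be the numbers of regions containing zero, one, and at least two members of $O$. We have $e_0+e_1+e_2=k+1$, and Lemma 9 gives $e_1+2e_2\le k$. Hence $e_2<e_0$.

Claim B applies to at least $e_1-1$ centers. By Lemma 9, these centers contribute at most $10^4\operatorname{opt}(P)$ to $\sum_o p(o)$. At most $k-e_1+1=e_0+e_2\le2e_0$ centers remain, and each contributes at most $10^4f$ by Claim A.

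Applying (1) to the witnesses of the $e_0$ empty regions gives $e_0f\le\operatorname{opt}(P)$. Thus $\sum_op(o)\le3\cdot10^4\operatorname{opt}(P)$. Together with (2) and Lemma 7, this proves Theorem 6. ∎

## 5. Proof of the upper bounds

Run Bisection to obtain $S$. Assign each voter to her favorite in $S$, and discard candidates who receive no voter. Let $n_s$ be the number of voters assigned to $s$.

Theorem 6 needs rankings made from the candidates' positions. To approximate these, choose an *observer* $x_s$ for each $s\in S$. In the peer setting, take $x_s=s$. In the general setting, take a uniformly random voter assigned to $s$. Query $\varepsilon_s=d(x_s,s)$. Conditional on $S$,
$$\mathbb E\sum_sn_s\varepsilon_s\le\operatorname{cost}(S).$$

Scan $S$ by nondecreasing $\varepsilon_s$. If $d(x_s,p)\le4\varepsilon_s$ for some previously retained $p$, move the voters of $s$ to $p$. Otherwise retain $s$. Each decision takes at most one query.

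Let $P$ be the retained set and $\phi:V\to P$ the resulting assignment, and put $w(p)=|\phi^{-1}(p)|$. Moving the voters of $s$ adds at most $5\varepsilon_s$ per voter. So $\Lambda=\sum_vd(v,\phi(v))$ satisfies
$$\mathbb E\Lambda\le6\,\mathbb E\operatorname{cost}(S)\le1800\beta\,\mathrm{OPT}.$$

Distinct $s,p\in P$ satisfy $d(s,p)>3\max\{\varepsilon_s,\varepsilon_p\}$. Define
$$\tilde d(s,s)=0,\qquad \tilde d(s,p)=\tfrac32d(x_s,p)\quad(s\ne p).$$
Then $d\le\tilde d\le2d$ on $P$. The observers' rankings give the rankings by $\tilde d$, and each value of $\tilde d$ costs one query. Apply Theorem 6, and output the set $T$ of the first $\min\{k,|P|\}$ points.

Replace each optimal center of the original instance by its nearest point of $P$. This at most doubles its distance to any point of $P$, so the weighted optimum is at most $2(\Lambda+\mathrm{OPT})$. Therefore
$$\mathbb E\operatorname{cost}(T)\le\mathbb E\Lambda+2\cdot10^6(\mathbb E\Lambda+\mathrm{OPT})\le4\cdot10^9\beta\,\mathrm{OPT}.$$

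For $\alpha\ge10^{10}$, take $\beta=\alpha/(4\cdot10^9)\ge2$. The total number of queries is $O(\Phi(\beta))=O(\Phi(\alpha))$. No step uses randomness in the peer setting.

The running time is polynomial in $n$, $|C|$ and the bit length of the answers. Indeed, $w(P)=n$, and the number of levels in Section 4 is logarithmic in the ratio of the largest to the smallest queried positive distance. This proves Theorem 1(a) and (b). ∎

## 6. Proof of the lower bound

We prove the bound for algorithms whose cost is at most $\alpha\,\mathrm{OPT}$ with probability at least $2/3$. This suffices, because distortion $\alpha$ implies this guarantee with $3\alpha$ by Markov's inequality, and $\Phi(3\alpha)=\Theta(\Phi(\alpha))$.

We give two distributions on peer instances. Within each distribution, all instances have the same rankings. By averaging over the algorithm's random choices, it is enough to consider a deterministic algorithm with at most $q$ queries that succeeds with probability at least $2/3$ on the distribution.

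All points lie in *windows* $[3^g,3^g+\frac13]\subset\mathbb R$, for integers $g\ge1$. Wherever a point lies in its window, it ranks its own window first, then all windows to its left, and then all windows to its right. Ties between coincident points are broken by a fixed order.

### The bound $\Omega(k)$

Use $k-1$ windows. Window $g$ has two occupied locations, $3^g$ and $3^g+\epsilon$, where $0<\epsilon<1/(3\alpha n)$. In one uniformly random window, move the second location to $3^g+\frac13$. The rankings do not change, and $\mathrm{OPT}\le n\epsilon$.

A successful committee costs less than $1/3$. It must therefore meet every window and both locations of the stretched window. Hence any fixed committee succeeds for at most one choice of that window.

Run the algorithm with the answers of the unstretched instance. It touches at most $2q$ windows, and it behaves identically whenever the stretched window is not one of them. So $(2q+1)/(k-1)\ge2/3$. For $k\ge3$, this gives
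$$q\ge k/18.\tag{3}$$

### The main term

Put
$$\lambda=\log(n/k),\qquad h=\left\lfloor\frac{\lambda}{\log(11\alpha\lambda)}\right\rfloor.$$
Then $\Phi(\alpha)=\Theta(k(1+h))$, so by (3) we may assume $h\ge288$. Let $L=\lceil10\alpha h\rceil$ and $G=\lfloor k/2\rfloor\ge k/3$. Since $L\le11\alpha\lambda$, we have $L^h\le n/k$.

Use $G$ windows. Window $g$ contains a base point at $3^g$. For $j=1,\dots,h$, it also contains a *block* of $L^{j-1}$ points at $3^g+L^{-j}$. This uses at most $L^h$ points per window. Put all remaining points at the first base point.

Independently in each window, choose a uniformly random *special* block $j$, and move it to $3^g+L^{1-j}/3$. The offsets of consecutive blocks from the base still differ by a factor of at least 3. So within its window, every point prefers all locations on its left to all locations on its right. The rankings therefore do not depend on the special blocks.

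Choosing each base point and one point of each special block shows that $\mathrm{OPT}\le Gh/L$. A special block containing no committee member costs at least
$$L^{j-1}\cdot\frac23\cdot\frac{L^{1-j}}3=\frac29.$$
A committee that misses at least $G/2$ special blocks thus costs at least $G/9>\alpha\,\mathrm{OPT}$.

To *inspect* a block is to learn whether it is special. Each query can be answered by at most two inspections. We also inspect the blocks containing the output points. In total there are at most $2q+k$ inspections.

Suppose $2q+k\le Gh/48$. Then at most $G/4$ windows receive more than $h/12$ inspections.

Now fix one window, and condition on the choices in all the others. Until its special block is found, the sequence of inspections is fixed. So the block is found within the window's first $h/12$ inspections with probability at most $1/12$. By Markov's inequality, with probability at least $2/3$ this happens in at most $G/4$ windows.

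In that event at least $G/2$ special blocks are never inspected, and the algorithm fails. This contradicts its success probability. Hence $2q+k>Gh/48\ge kh/144$. Since $h\ge288$, we obtain $q>kh/576$. This proves Theorem 1(c). ∎

### Randomization is necessary in the general setting

**Proposition 10.** For $k=3$ and four candidates in a general metric, a deterministic algorithm with distortion $\alpha$ needs at least $\lfloor n/4\rfloor/\alpha$ queries.

*Proof.* Pair the candidates as $\{a,a'\}$ and $\{b,b'\}$. Make each candidate the top choice of at least $\lfloor n/4\rfloor$ voters, who rank its partner second. Answer each of the algorithm's $q$ queries with 1. The output omits some candidate, say $a$.

Use a metric in which distinct locations are at distance 1. Put $a$ and $a'$ at two locations, and put $b$ and $b'$ together at a third. Put every unqueried voter at her top choice, and give every queried voter a new location of her own.

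This metric agrees with all rankings and answers. The output costs at least $\lfloor n/4\rfloor$, while $\{a,a',b\}$ costs at most $q$. ∎
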